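# A Kernelization Dichotomy for Editing to Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chordal Editing problem asks whether a graph can be made chordal by at most $k$ edge additions and deletions. It is fixed-parameter tractable, and polynomial kernels are known when one may only add edges or only delete vertices. We settle the kernelization question for editing: there is no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Under the same assumption we obtain a dichotomy. If additions have a fixed positive price, then the problem has a polynomial kernel if and only if deletions are forbidden, so no finite price for deletions is high enough. Our construction resembles the chain gadgets with disconnected links that Bougeret, Jansen, and Sau [ICALP 2024] designed for hitting subgraphs. In our setting the links are parts of minimal separators. They are independent sets in the input and become cliques only after editing.

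## 1 Introduction

An instance of a *parameterized problem* comes with an integer $k$, its *parameter*. A *kernel* is a polynomial-time algorithm that replaces an instance with an equivalent one whose size is bounded by a function of $k$. The kernel is *polynomial* if this function is. Deciding which problems have polynomial kernels is a central task of parameterized complexity [12], and graph modification problems have supplied many of its techniques and open questions.

In an edge modification problem we must reach a fixed graph class by changing at most $k$ adjacencies. One speaks of *completion*, *deletion*, or *editing*, according to whether we may add edges, remove them, or do both. For classes defined by one forbidden induced subgraph, polynomial kernels are the exception [6, 13, 16, 18]. Some classes with infinitely many obstructions behave better. For instance, a polynomial kernel for Interval Completion was recently obtained by Sheng, Bai, and Xiao [20].

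The classical example of such a class is that of *chordal graphs*, the graphs with no *hole*, that is, no induced cycle of length at least four. Completion to chordal graphs is the Minimum Fill-in problem. Kaplan, Shamir, and Tarjan [15] gave a polynomial kernel for it, and Natanzon, Shamir, and Sharan [19] reduced the number of vertices to $O(k^2)$. Marx [17] showed that deleting vertices and edges to obtain a chordal graph is fixed-parameter tractable. Jansen and Pilipczuk [14] found a polynomial kernel for vertex deletion, later improved by Agrawal et al. [1]. Cao and Marx [7] proved that Chordal Editing can be solved in time $2^{O(k\log k)}\cdot|V(G)|^{O(1)}$. To the best of our knowledge, neither a polynomial kernel nor a superpolynomial lower bound was known for it; see the survey of Crespelle, Drange, Fomin, and Golovach [8].

The closest lower bounds forbid holes of one fixed length $\ell\ge4$, in which case editing has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [6] (see also [13]). These reductions may leave holes of other lengths in the graph, and they do not predict what happens for chordal graphs. Indeed, the same lower bound holds for completion [6], although Minimum Fill-in has a polynomial kernel.

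**Our contribution.** We answer the question for editing in the negative.

**Theorem 1.1.** *Chordal Editing parameterized by the number of edits does not admit a polynomial kernel, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

One may hope to recover the kernel for Minimum Fill-in by making deletions expensive. In $(\alpha,\beta)$-Chordal Editing, an addition costs $\alpha$, a deletion costs $\beta$, and the parameter $k$ bounds the total cost. The value $\beta=\infty$ forbids deletions. Theorem 1.1 is the case $\alpha=\beta=1$ of the following dichotomy.

**Theorem 1.2.** *Let $\alpha$ be a positive integer, let $\beta$ be a positive integer or $\infty$, and assume that $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then $(\alpha,\beta)$-Chordal Editing admits a polynomial kernel if and only if $\beta=\infty$.*

The lower bound also excludes polynomial *compressions*, whose output may be an instance of any problem. It holds even for inputs that become chordal after removing a single class of true twins (cf. Theorem 5.1). As a consequence, it applies to the formulation of Cao and Marx [7], which has a separate budget for each operation.

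**Corollary 1.3.** *Deciding whether a graph can be made chordal by at most $k_1$ vertex deletions, $k_2$ edge deletions, and $k_3$ edge additions admits no polynomial compression parameterized by $k_1+k_2+k_3$, even for $k_1=0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Our reduction resembles a construction of Bougeret, Jansen, and Sau [5]. They study the problem of hitting all copies of a fixed graph $H$, parameterized by the size of a modulator $X$ to a simple class. Their lower bounds use a chain in which the budget leaves one link uncovered. The solution may choose this link freely, and must then deal with it through the modulator. When $H$ is not a clique, a copy of $H$ can meet the graph outside $X$ in a disconnected set. Information can thus travel between vertices that no edge joins, which they call *wireless* propagation, and the chain stays structurally simple. When $H$ is a clique this is impossible, and they obtain a kernel.

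In our reduction, the minimal separators of the edited graph play a role similar to that of the copies of $H$. Such a separator is a clique in the solution, but it need not be a clique, or even connected, in the input. It can therefore consist of a modulator vertex and a far-away independent set. Turning this set into a clique switches on an NP-hard instance that costs nothing otherwise.

Several ingredients have precedents. Binary trees of forced modifications serve as instance selectors in [6, 13, 16]. Instances are placed in series along a cut by Cygan et al. [9]. The instance that we switch on is the one in the NP-hardness proof of Yannakakis [21] for Minimum Fill-in. What is new is a selector that works when holes of *all* lengths must be destroyed.

**Organization of the paper.** Section 2 gives an overview of the reduction, and Section 3 contains the preliminaries. In Section 4 we analyze the graph that underlies our chain. We prove the results stated above in Section 5 and discuss further questions in Section 6.

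## 2 Overview of the reduction

We combine $t$ instances of an NP-hard problem into one editing instance, which is positive exactly when one of them is. Its budget must be polynomial in the size of one instance and in $\log t$.

**Warming up with a long cycle.** Take a path $c_0,\dots,c_t$ and close it with a vertex $z$ adjacent to $c_0$ and $c_t$. Suppose that the two edges at $z$ cannot be deleted and that $c_0c_t$ cannot be added. In any chordal solution, some clique $S$ containing $z$ separates $c_0$ from $c_t$. If we keep every $c_j$ out of $S$, then $S$ must separate $c_{i-1}$ from $c_i$ for some $i$, and the solution is free to choose $i$. This is the analog of the uncovered link in [5].

**Switching on an instance.** The $j$-th instance is a bipartite graph with sides $W_j$ and $Q_j$. We make $Q_j$ a clique, leave $W_j$ independent, and join both sides to $c_{j-1}$ and $c_j$. This gadget is a split graph, so it is chordal whatever the instance is. We make the edges at $W_j$ undeletable. If $S$ separates $c_{i-1}$ from $c_i$, it must then contain $W_i$. Hence $W_i$ becomes a clique, and the holes that appear between $W_i$ and $Q_i$ encode the $i$-th instance.

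**Shortening the remaining hole.** At this point a long hole still runs through $W_i$ and $z$, and filling it would cost $\Omega(t)$. We therefore triangulate the path in advance, in a balanced way. Deleting $\log t$ edges then breaks it at any prescribed position. The cycle that remains to be filled has only $O(\log t)$ vertices.

**Keeping the solution from stopping early.** A solution would rather put some $c_j$ into $S$ and avoid all instances. We prevent this with vertex weights, simulated by true twins. Each $c_j$ is heavier than a whole set $W_i$, and $z$ is so heavy that the budget suffices to join $z$ to $W_i$ but not to $c_j$. The vertices of $Q_i$ are heavy as well, so that one addition between $W_i$ and $Q_i$ costs more than all the work along the chain.

## 3 Preliminaries for the reduction

Graphs are finite, simple, and undirected, and $[t]=\{1,\dots,t\}$. Two vertices are *true twins* if they have the same closed neighborhood. A vertex is *simplicial* if its neighborhood is a clique. To *eliminate* a vertex is to remove it at a moment when it is simplicial. A simplicial vertex lies on no hole, so a graph is chordal if all its vertices can be eliminated one after the other.

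**Proposition 3.1** (Dirac [10]). *Let $u,v$ be non-adjacent vertices of a chordal graph $H$. Every inclusion-minimal set $S\subseteq V(H)\setminus\{u,v\}$ that separates $u$ from $v$ is a clique.*

A bipartite graph with sides $W$ and $Q$ is a *chain graph* if the neighborhoods of the vertices of $W$ are linearly ordered by inclusion.

> **Chain Completion**
> **Input:** A bipartite graph $B$ with sides $W,Q$, and an integer $h\ge 0$.
> **Question:** Can we obtain a chain graph by adding at most $h$ edges between $W$ and $Q$?

**Proposition 3.2** (Yannakakis [21]). *Chain Completion is NP-complete.*

An equivalence relation on strings is *polynomial* if it is decidable in polynomial time and splits the strings of length at most $m$ into $m^{O(1)}$ classes. A *cross-composition* of a language $L$ into a parameterized problem $\Pi$ is a polynomial-time algorithm with the following specification. It receives strings $x_1,\dots,x_t$ from one class of a polynomial equivalence relation. It outputs an instance of $\Pi$ that is positive if and only if some $x_j$ is in $L$, and whose parameter is polynomial in $\max_j|x_j|+\log t$.

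**Proposition 3.3** (Bodlaender, Jansen, and Kratsch [3]). *If an NP-hard language cross-composes into $\Pi$, then $\Pi$ has no polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

**Vertex weights.** Fix positive integers $\alpha,\beta$. Let $G$ be a graph with positive integer vertex weights $\omega$. The *cost* of a graph $H$ on $V(G)$ is
$$\alpha\sum_{uv\in E(H)\setminus E(G)}\omega(u)\,\omega(v)\;+\;\beta\sum_{uv\in E(G)\setminus E(H)}\omega(u)\,\omega(v).$$
A *solution* of $(G,\omega,k)$ is a chordal graph on $V(G)$ of cost at most $k$. With unit weights, this is $(\alpha,\beta)$-Chordal Editing.

Let $G^\omega$ be obtained by replacing each vertex $v$ with a clique $K_v$ on $\omega(v)$ vertices, and each edge $uv$ with all edges between $K_u$ and $K_v$. The next lemma is a form of the standard fact that true twins can be edited alike (cf. [2]).

**Lemma 3.4.** *The weighted instance $(G,\omega,k)$ has a solution if and only if the unweighted instance $(G^\omega,k)$ has one. Moreover, if $G$ is chordal, then so is $G^\omega$.*

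*Proof.* A hole contains no two true twins, so a hole of $G^\omega$ projects to a hole of $G$. This proves the second statement. It also shows that if $H$ is a solution of $(G,\omega,k)$, then $H^\omega$ is chordal. As $H^\omega$ has the same cost as $H$, it is a solution of $(G^\omega,k)$.

Conversely, let $H^*$ be a solution of $(G^\omega,k)$. Choose $r_v\in K_v$ uniformly and independently for every $v$. Let $H$ have an edge $uv$ exactly when $r_ur_v\in E(H^*)$. Then $H$ is isomorphic to an induced subgraph of $H^*$, so it is chordal. If $H^*$ edits $e_{uv}$ pairs between $K_u$ and $K_v$, then $H$ edits $uv$ with probability $e_{uv}/(\omega(u)\omega(v))$. The expected cost of $H$ is therefore at most the cost of $H^*$, and some choice gives a solution. ∎

A pair $u,v$ is *rigid* if $\omega(u)\omega(v)>k$. No solution edits a rigid pair. To *lock* an edge $uv$, we add two new vertices of weight $k+1$, called *guards*, each adjacent to $u$ and $v$ only.

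**Observation 3.5.** *Every solution contains every locked edge.*

*Proof.* All pairs that contain a guard are rigid. If $uv$ were deleted, then $u$, $v$, and the two guards of $uv$ would induce a hole. ∎

## 4 The dyadic chain and its properties

Let $d\ge1$ and $t=2^d$. A *dyadic interval* is an interval $[j2^s,(j+1)2^s]$ with integers $0\le s\le d$ and $0\le j<2^{d-s}$. Two dyadic intervals with a common interior point are nested. Every integer $a$ with $0<a<t$ is the midpoint of exactly one dyadic interval, which we denote by $I(a)$.

**Definition 4.1** (dyadic chain). The graph $C_d$ has vertices $c_0,\dots,c_t$, and an edge $c_ac_b$ for every dyadic interval $[a,b]\neq[0,t]$. For $i\in[t]$, this edge *crosses* $i$ if $[i-1,i]\subseteq[a,b]$. We denote by $P_i$ the set of endpoints of all dyadic intervals that contain $[i-1,i]$, including $[0,t]$.

For example, $C_2$ is the path $c_0,\dots,c_4$ with the additional edges $c_0c_2$ and $c_2c_4$. The edges that cross $2$ are $c_1c_2$ and $c_0c_2$, and $P_2=\{0,1,2,4\}$.

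**Lemma 4.2.** *The graph $C_d$ is chordal. Furthermore, let $i\in[t]$, and let $C'$ be obtained from $C_d$ by deleting the edges that cross $i$.*

1. *Exactly $d$ edges cross $i$. The set $P_i$ has $d+2$ elements and contains $0$, $i-1$, $i$, and $t$.*
2. *In $C'$, all vertices $c_a$ with $a\notin P_i$ can be eliminated, without removing any other vertex.*
3. *If $c_ac_b\in E(C')$ with $a,b\in P_i$, then $a$ and $b$ are consecutive elements of $P_i$ and $\{a,b\}\ne\{i-1,i\}$.*

*Proof.* Let $0<a<t$, and let $2^\nu$ be the largest power of two dividing $a$. Then $I(a)=[a-2^\nu,a+2^\nu]$, and the neighbors of $c_a$ in $C_d$ are the vertices $c_{a\pm2^s}$ with $0\le s\le\nu$. This gives the following property.

> $(p_1)$ If $c_b$ is a neighbor of $c_a$, then either $b$ is an endpoint of $I(a)$, or $b$ is interior to $I(a)$ and $I(b)$ is shorter than $I(a)$.

Remove the vertices $c_a$ with $a\notin\{0,t/2,t\}$ by increasing length of $I(a)$. By $(p_1)$, the remaining neighbors of $c_a$ at its removal correspond to the endpoints of $I(a)$. They are adjacent because $I(a)\neq[0,t]$. What is left is the path $c_0,c_{t/2},c_t$, so $C_d$ is chordal.

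The dyadic intervals containing $[i-1,i]$ are obtained by starting from $[0,t]$ and passing $d$ times to one half. Each step introduces one new endpoint, namely the midpoint of the previous interval. This proves item 1. It also shows that, for $0<a<t$, we have $a\in P_i$ if and only if $I(a)\supseteq[i-1,i]$. An integer $b$ in the interior of a dyadic interval $I$ satisfies $I(b)\subseteq I$, so we get a second property.

> $(p_2)$ A dyadic interval that does not contain $[i-1,i]$ has no element of $P_i$ in its interior.

For item 2, remove the vertices $c_a$ with $a\notin P_i$ by increasing length of $I(a)$. For such an $a$, the interval $I(a)$ does not contain $[i-1,i]$, so its endpoints give an edge of $C'$. By $(p_1)$ and $(p_2)$, all other neighbors of $c_a$ have been removed earlier. Hence $c_a$ is simplicial at its removal.

Finally, an edge of $C'$ corresponds to a dyadic interval that does not contain $[i-1,i]$. Item 3 thus follows from $(p_2)$. ∎

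## 5 Hardness results

We now prove the negative part of Theorem 1.2, in a stronger form.

**Theorem 5.1.** *Let $\alpha,\beta$ be positive integers. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the $(\alpha,\beta)$-Chordal Editing problem has no polynomial compression parameterized by $k+|Z|$, where $Z$ is a given set of pairwise true twins whose removal makes the input graph chordal.*

*Proof.* We give a cross-composition from Chain Completion.

For an instance $(B,h)$, let $n$ be the size of the larger side of $B$. Malformed strings form one equivalence class. The instances with $h\ge n^2$, which are all positive, form another. For these two classes we output a fixed negative or positive instance, respectively. The remaining instances are equivalent if they have the same $n$ and $h$. This relation is polynomial.

Consider equivalent instances $(B_1,h),\dots,(B_t,h)$ with $h<n^2$, where $B_j$ has sides $W_j$ and $Q_j$. Adding isolated vertices does not change the answer, so we may assume that $|W_j|=|Q_j|=n$. By repeating instances, we may assume that $t=2^d$ with $d\ge1$. Set
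$$w=\alpha n+1,\qquad g=\beta nw+\alpha h+1,\qquad p=(\beta+1)dw,$$
$$\mu=wgp,\qquad M=p\mu,\qquad N=gM,\qquad k=\mu^2-1 .$$
Then $w\le\mu\le M$ and
$$wN=\mu^2=k+1. \tag{1}$$
Since $wN=\alpha nN+gM$, we also have
$$k=\alpha nN+\beta nwM+\alpha hM+(M-1). \tag{2}$$

We construct a weighted graph $(G,\omega)$ as follows.

- Start with the dyadic chain $C_d$. Give weight $\mu$ to $c_0$ and $c_t$, and weight $w$ to its other vertices.
- Add a vertex $z$ of weight $N$, adjacent to $c_0$ and $c_t$.
- For each $j\in[t]$, add a disjoint copy of $B_j$. Give weight $1$ to the vertices of $W_j$ and weight $M$ to those of $Q_j$. Make $Q_j$ a clique, and join every vertex of $W_j\cup Q_j$ to $c_{j-1}$ and $c_j$.
- Let $W=\bigcup_jW_j$. Lock every edge constructed so far that has an endpoint in $W$.

We output $(G^\omega,k)$ together with the clique $Z=K_z$. For fixed $\alpha$ and $\beta$ we have $\mu=O(n^4d)$, and hence $|Z|=N\le k=O(n^8\log^2t)$. All weights are at most $k+1$, and $G$ has $O(tn^2)$ vertices. The output can therefore be built in polynomial time.

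We first check that $Z$ has the required property.

**Claim 5.2.** *The graph $G-z$ is chordal, and hence so is $G^\omega-Z$.*

*Proof.* Eliminate the guards first. Then, for each $j$, the set $Q_j\cup\{c_{j-1},c_j\}$ is a clique containing all remaining neighbors of every vertex in $W_j$. We can thus eliminate $W_j$ and then $Q_j$. What remains is $C_d$, which is chordal by Lemma 4.2. The second statement follows from Lemma 3.4. ◁

By Lemma 3.4, it remains to show that $(G,\omega,k)$ has a solution if and only if some $(B_i,h)$ is positive. The next two claims prove the two directions.

**Claim 5.3.** *If some $(B_i,h)$ is positive, then $(G,\omega,k)$ has a solution.*

*Proof.* Let $A$ be a set of at most $h$ pairs between $W_i$ and $Q_i$ whose addition turns $B_i$ into a chain graph. As $t\ge2$, at least one of $c_{i-1},c_i$ has weight $w$. Call it $y$, and call the other one $y'$. We obtain $H$ from $G$ by the following edits.

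| | Edit | Cost |
|---|---|---|
| (a) | Join $z$ to $W_i$. | $\alpha nN$ |
| (b) | Delete all edges between $y$ and $Q_i$. | $\beta nwM$ |
| (c) | Add the pairs in $A$. | at most $\alpha hM$ |
| (d) | Delete the edges of $C_d$ that cross $i$. | at most $\beta dw\mu$ |
| (e) | Join $W_i$ to every $c_a$ with $a\in P_i\setminus\{i-1,i\}$. | at most $\alpha nd\mu$ |
| (f) | Make $W_i$ a clique. | $\alpha\binom n2$ |

The bounds for (d) and (e) use item 1 of Lemma 4.2, and the fact that every edge of $C_d$ has an endpoint of weight $w$. Since $\alpha n=w-1$ and $\alpha\binom n2<wn\le\mu$, the total cost of (d), (e), and (f) is strictly less than
$$\beta dw\mu+(w-1)d\mu+\mu\;\le\;(\beta+1)dw\mu\;=\;M.$$
By (2), the cost of $H$ is at most $k$.

We prove that $H$ is chordal by eliminating its vertices in five steps.

1. No locked edge has been deleted, so all guards can be eliminated.

2. For $j\neq i$, the edge $c_{j-1}c_j$ does not cross $i$ and is still present. As in Claim 5.2, we eliminate $W_j$ and then $Q_j$.

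3. A vertex $c_a$ with $a\notin P_i$ is adjacent neither to $z$ nor to $W_i\cup Q_i$. All its remaining neighbors thus lie in the chain, and we eliminate these vertices $c_a$ using item 2 of Lemma 4.2.

4. Let $R=\{z\}\cup\{c_a : a\in P_i\}$. List $R$ as
$$c_{i-1},\dots,c_0,\ z,\ c_t,\dots,c_i,$$
with decreasing indices on each side of $z$. By item 3 of Lemma 4.2, every edge of $H[R]$ joins two consecutive vertices of this list. The ends of the list are $y$ and $y'$. Every vertex of $R$ is adjacent to the whole clique $W_i$, and only $y'$ has neighbors in $Q_i$. We remove the vertices of $R\setminus\{y'\}$ along the list, starting from $y$. At its removal, each of them is adjacent only to $W_i$ and to at most one vertex of $R$, so it is simplicial.

5. The remaining vertices are $W_i\cup Q_i\cup\{y'\}$. Both $W_i$ and $Q_i$ are cliques, $y'$ is adjacent to all their vertices, and the edges between them form a chain graph. A vertex of $W_i$ with an inclusion-minimal neighborhood in $Q_i$ is therefore simplicial. Repeating this choice eliminates $W_i$ and leaves the clique $Q_i\cup\{y'\}$.

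Hence $H$ is a solution. ◁

**Claim 5.4.** *If $(G,\omega,k)$ has a solution, then some $(B_i,h)$ is positive.*

*Proof.* Let $H$ be a solution. By (1), the following pairs are rigid:

- the pair $c_0,c_t$, since both vertices have weight $\mu$;
- every pair $z,v$ with $v\notin W$, since $\omega(v)\ge w$;
- every pair inside a set $Q_j$, since $M\ge\mu$.

In particular, $c_0$ and $c_t$ are non-adjacent in $H$, and
$$\{c_0,c_t\}\subseteq N_H(z)\subseteq\{c_0,c_t\}\cup W .$$

Let $S\subseteq V(H)\setminus\{c_0,c_t\}$ be an inclusion-minimal set separating $c_0$ from $c_t$ in $H$. It contains their common neighbor $z$, and it is a clique by Proposition 3.1. Consequently,
$$S\subseteq\{z\}\cup W .$$

None of $c_0,\dots,c_t$ belongs to $S$, and the first and the last of them lie in different components of $H-S$. Hence there is $i\in[t]$ such that $c_{i-1}$ and $c_i$ lie in different components of $H-S$. By Observation 3.5, every vertex of $W_i$ is adjacent in $H$ to both $c_{i-1}$ and $c_i$. Thus $W_i\subseteq S$, and $W_i\cup\{z\}$ is a clique of $H$.

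Let $A$ be the set of edges that $H$ adds between $W_i$ and $Q_i$. We now count three disjoint groups of edits.

- All $n$ edges between $z$ and $W_i$ have been added, at cost $\alpha nN$.
- No vertex of $Q_i$ is in $S$, so each of them has lost its edge to $c_{i-1}$ or its edge to $c_i$. This costs at least $\beta nwM$ in total.
- The edges in $A$ cost $\alpha M|A|$.

Comparing the sum with (2) gives $\alpha M|A|\le\alpha hM+M-1$, and therefore $|A|\le h$.

The edges of $B_i$ are locked, so the edges of $H$ between $W_i$ and $Q_i$ are exactly $E(B_i)\cup A$. Suppose that they do not form a chain graph. Then there are $x,x'\in W_i$ and $q,q'\in Q_i$ such that $xq,x'q'\in E(H)$ and $xq',x'q\notin E(H)$. Both $W_i$ and $Q_i$ are cliques of $H$, so $x,q,q',x'$ induce a hole, a contradiction. Hence $(B_i,h)$ is positive. ◁

The construction is therefore a cross-composition, and the theorem follows from Propositions 3.2 and 3.3. ∎

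We can now derive the results stated in the introduction.

*Proof of Theorems 1.1 and 1.2.* If $\beta=\infty$, the problem is Minimum Fill-in with budget $\lfloor k/\alpha\rfloor$, which has a polynomial kernel [15, 19]. If $\beta$ is finite, a polynomial kernel parameterized by $k$ would be a polynomial compression parameterized by $k+|Z|$, contradicting Theorem 5.1. This proves Theorem 1.2. Taking $\alpha=\beta=1$ gives Theorem 1.1. ∎

*Proof of Corollary 1.3.* Suppose that the problem with $k_1=0$ has a polynomial compression into a language $L$. An instance $(G,k)$ of Chordal Editing is positive if and only if the budgets $(0,j,k-j)$ suffice for some $j\in\{0,\dots,k\}$. Compress each of these $k+1$ instances and output the list of results. The list has size polynomial in $k$, and it contains a member of $L$ exactly when $(G,k)$ is positive. This is a polynomial compression for Chordal Editing, contradicting Theorem 5.1. ∎

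## 6 Further research

We have shown that the polynomial kernel for Minimum Fill-in does not survive the introduction of edge deletions, at any fixed price. Several questions remain.

**Deleting edges only.** We do not settle the case $\alpha=\infty$, that is, Chordal Edge Deletion. Our reduction needs additions in an essential way. Without them, every clique of the solution is already a clique of the input, so the separator in Claim 5.4 cannot reach from $z$ to a set $W_i$. This resembles the case of hitting cliques in [5], where the absence of disconnected links leads to a kernel. Does Chordal Edge Deletion have a polynomial kernel?

**Turing kernels and approximate kernels.** The instances we build can be solved by testing each $B_j$ separately, so our proof gives no evidence against a polynomial Turing kernel. Also, one addition between $W_i$ and $Q_i$ accounts for only an inverse-polynomial fraction of the budget. Hence the proof does not exclude approximate kernels of polynomial size with a constant ratio.

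**Other target classes.** The instances that are not switched on remain in the solution as arbitrary split graphs. This prevents a direct extension to subclasses such as strongly chordal graphs. For vertex deletion problems, dichotomies are now known for whole families of excluded subgraphs [5] and minors [4]. It would be interesting to characterize in the same way the hereditary subclasses of chordal graphs for which editing has a polynomial kernel. Positive examples include 3-leaf powers [2] and threshold graphs [11].
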